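# Coarse separation via random paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bensaid, Genevois and Tessera proved that coarsely separating families have exponential growth in symmetric spaces of non-compact type other than $\mathbb H^2_{\mathbb R}$, in thick Euclidean buildings of higher rank, and in Bourdon's buildings. We give a short elementary proof, using a random straight segment for symmetric spaces and a random apartment for buildings.

## 1. Statement and context

Graphs are connected, balls are closed, and $S^{+L}$ is the $L$-neighbourhood of $S$. We use the definitions of [BGT, §1.1].

A family $\mathcal S$ of subsets of a bounded degree graph $X$ *coarsely separates* $X$ if there is $L$ with the following property: for every $D$, there is $S\in\mathcal S$ such that two components of $X\setminus S^{+L}$ contain points at distance at least $D$ from $S$. The *growth* of $\mathcal S$ is
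$$V_{\mathcal S}(R)=\sup_{S\in\mathcal S,\ s\in S}|S\cap B(s,R)|.$$
The graph belongs to $\mathfrak M_{\exp}$ if every coarsely separating family satisfies $V_{\mathcal S}(R)\ge e^{cR}$ for some $c>0$ and all large $R$. The class $\mathfrak M_d$ is defined likewise, with $cR^d$ in place of $e^{cR}$. A metric space belongs to one of these classes if it is quasi-isometric to a graph that does.

**Main Theorem** ([BGT, Theorem 1.3]). *Let $X$ be one of the following:*

1. *a symmetric space of non-compact type other than $\mathbb H^2_{\mathbb R}$;*
2. *a thick Euclidean building of rank at least $2$ with cocompact affine Weyl group;*
3. *a Bourdon building $I_{p,q}$ with $p\ge5$ and $q\ge3$.*

*Then $X\in\mathfrak M_{\exp}$, and $X\times Y\in\mathfrak M_{\exp}$ for every bounded degree graph $Y$.*

Bounded geometry is part of the definition of $\mathfrak M_{\exp}$ in [BGT]. Accordingly, buildings are discrete and their panels have bounded size. We assume no regularity, irreducibility or group action.

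**Previous proofs.** The only proof of the full theorem that I know is the original one. It bounds cuts of "persistent families" through Cheeger and Poincaré constants.

- In rank one and for $I_{p,q}$, it uses the boundary Poincaré inequalities of Jerison and Bourdon–Pajot, discretised following Hume–Mackay–Tessera. A second proof in rank one uses isoperimetry in nilpotent groups.
- In higher rank, it uses a path count in products of trees, following Benjamini–Schramm–Timár, and the quasi-isometric embedding theorems of Fisher–Whyte and Bensaid–Nguyen.

I recall later work of the same authors on coarse separation of hyperbolic groups and right-angled Artin groups, but no simpler proof of this theorem. I could not search the literature.

**What is new.** The proof below, which occupies §§2–4, needs none of those tools and no lemma of [BGT]. Its inputs are the Iwasawa decomposition and basic textbook properties of buildings. One argument covers symmetric spaces of all ranks. Another covers Euclidean and hyperbolic buildings together, including all thick Fuchsian buildings of bounded geometry.

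The remaining sections are supplements. Section 5 derives the companion Theorems 1.4 and 1.5 of [BGT] from the same criterion. Section 6 proves their embedding theorem for wreath products without quasi-median geometry, with a qualification about constants stated there.

**Borrowed ideas.** Sliding a set until its majority changes side comes from [BGT]. Bounding cuts by paths of small congestion is the classical method of Jerrum–Sinclair and Diaconis–Stroock.

## 2. A criterion

All spaces in §§2–5 are separable and have *bounded geometry*: for each $R$, every $R$-ball is covered by a bounded number of unit balls. Constants in $O(\cdot)$ depend only on the space.

A *$C$-path* is a finite sequence of points with consecutive distances at most $C$. We regard a Lipschitz curve as a $1$-path by sampling it finely.

**Definition.** Let $\varepsilon:\mathbb N\to(0,\infty)$. A space $X$ is *$\varepsilon$-linked* if there is $C\ge1$ with the following property. For all $x,y\in X$ and all integers $r\ge C$, there are probability measures $\mu_0,\dots,\mu_n$, with $n\geq1$, such that $\mu_0$ is supported in $B(x,Cr)$, $\mu_n$ is supported in $B(y,Cr)$, and each pair $\mu_i,\mu_{i+1}$ has a *link*. A link is a random $C$-path such that:

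- **(L1)** its endpoints are independent, with laws $\mu_i$ and $\mu_{i+1}$;
- **(L2)** it stays in some non-random ball of radius $Cr$;
- **(L3)** it meets any given unit ball with probability at most $C\varepsilon(r)$.

No bound on $n$ is required.

**Lemma 1.** *Let $X$ be $\varepsilon$-linked and quasi-isometric to a bounded degree graph, and let $Y$ be a bounded degree graph, possibly a point. If $\varepsilon(r)=e^{-cr}$ with $c>0$, then $X\times Y\in\mathfrak M_{\exp}$. If $\varepsilon(r)=r^{-d}$, then $X\times Y\in\mathfrak M_d$.*

*Proof.* **Quasi-isometries.** Measures and links can be pushed forward by a quasi-isometry, which we may take to be Borel. Only $C$ changes, because the preimage of a unit ball is covered by boundedly many unit balls. So we may assume that $X$ is a graph.

**Products.** Given $(x,y),(x',y')\in X\times Y$, take a chain $\mu_0,\dots,\mu_n$ for $x,x'$. Links are reversible, so by going back and forth we can arrange $n\ge d(y,y')$. Choose a $1$-path $y=y_0,\dots,y_n=y'$. To link $\mu_i\otimes\delta_{y_i}$ to $\mu_{i+1}\otimes\delta_{y_{i+1}}$, run the given link in $X\times\{y_i\}$ and then step to level $y_{i+1}$. Thus $X\times Y$ is $\varepsilon$-linked, and it suffices to treat an $\varepsilon$-linked graph $X$.

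**Separation.** Let $\mathcal S$ coarsely separate $X$ with constant $L$, and let $r\ge C$. Choose $S\in\mathcal S$ and points $x,y$ in different components of $X\setminus S^{+L}$, both at distance more than $Cr+L$ from $S$. Let $U$ be the component of $x$.

A chain for $x,y$ has $\mu_0(U)=1$ and $\mu_n(U)=0$. Hence, for some $i$,
$$\mu_i(U)\ge\tfrac12>\mu_{i+1}(U).$$
By (L1), with probability at least $1/4$ the corresponding link starts in $U$ and ends outside $U$. It then passes within $C+L$ of a point of $S$.

By (L2), that point lies in a fixed ball $B$ of radius $Cr+C+L$. By (L3), the link passes within $C+L$ of any given point with probability at most $M\varepsilon(r)$, where $M$ depends only on $C$, $L$ and the degree. Therefore
$$\tfrac14\le |S\cap B|\,M\varepsilon(r).$$
Recentring at a point of $S\cap B$ gives
$$V_{\mathcal S}\big(2(Cr+C+L)\big)\ge \frac1{4M\varepsilon(r)}.$$
This holds for every integer $r\ge C$, and $V_{\mathcal S}$ is nondecreasing. ∎

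A geodesic space of bounded geometry is quasi-isometric to a bounded degree graph on a net. It therefore remains to construct links with exponentially small $\varepsilon$.

## 3. Symmetric spaces: a random segment

We use the Iwasawa decomposition [H, Chapter VI] in the following form. A symmetric space of non-compact type is isometric to a group $G=N\rtimes A$ with a left-invariant Riemannian metric, where:

- $A\cong\mathbb R^k$, and $N$ is simply connected and nilpotent, of dimension $m\ge k\ge1$;
- for some $a\in A$ and $\lambda<1$, the map $\operatorname{Ad}(a)$ is diagonalisable on the Lie algebra of $N$, with eigenvalues in $(0,\lambda]$.

If $m=1$, the space has dimension $2$ and is $\mathbb H^2_{\mathbb R}$. So the next proposition proves case 1.

**Proposition 2.** *$G$ is $\varepsilon$-linked with $\varepsilon(r)=\lambda^{(m-1)r}$.*

*Proof.* Identify $\mathbb R^m\times\mathbb R^k$ with $G$ by the diffeomorphism $(u,h)\mapsto\exp(u)\exp(h)$. Let $\pi:G\to\mathbb R^m$ be the first coordinate. It is invariant under right multiplication by $A$.

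Let $\mu_g$ be the law of $pa^r$, where $p$ is uniform in $B(g,1)$ for the Riemannian volume. Since $d(p,pa^r)\le r\,d(e,a)$, this measure is supported within $O(r)$ of $g$. Any two points of $G$ are joined by a $1$-path. By left-invariance, it therefore suffices to link $\mu_e$ to $\mu_g$ when $d(e,g)\le1$.

Take independent uniform points $p\in B(e,1)$ and $q\in B(g,1)$. Using our coordinates, put
$$\sigma(t)=(1-t)p+tq,\qquad \gamma(t)=\sigma(t)\,a^r\qquad(0\le t\le1).$$
The segment $\sigma$ stays in a fixed compact set $K$, the coordinate convex hull of $B(e,2)$. So $\gamma$ satisfies (L1) and (L2).

For (L3), fix a unit ball $B$. Put $\eta=\lambda^r$ and $E=\{v\in K: va^r\in B\}$. If $v,v'\in E$, then $v'a^r=va^r\exp(u)\exp(h)$ for some $(u,h)\in B(e,2)$. Consequently,
$$\pi(v')=\pi\big(v\exp(\operatorname{Ad}(a)^ru)\big),\qquad |\operatorname{Ad}(a)^ru|=O(\eta).$$
The smooth map $(v,w)\mapsto\pi(v\exp w)$ is Lipschitz on compact sets. Hence $\pi(E)$ has diameter $O(\eta)$.

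If $\gamma$ meets $B$, then the segment $\pi\sigma$, which has bounded speed, meets $\pi(E)$. So for one of the $O(1/\eta)$ times $t\in\eta\mathbb Z\cap[0,1]$, the point
$$\pi\sigma(t)=(1-t)\pi(p)+t\pi(q)$$
lies in a fixed Euclidean ball of radius $O(\eta)$.

The variables $\pi(p)$ and $\pi(q)$ are independent and have densities $O(1)$ on $\mathbb R^m$. One of their two coefficients is at least $1/2$. Conditioning on the other variable shows that $\pi\sigma(t)$ has density $O(1)$, uniformly in $t$. Thus
$$\mathbb P(\gamma\text{ meets }B)=O(\eta^{-1})\,O(\eta^m)=O(\lambda^{(m-1)r}).\qquad∎$$

## 4. Buildings: a random apartment

Let $\Delta$ be the chamber graph of a building, with Weyl group $W$, word length $\ell$, and Weyl distance $\delta:\Delta\times\Delta\to W$. The graph metric is $d=\ell\circ\delta$, and minimal galleries have reduced type. Chambers $c,c'$ are *$s$-adjacent* if $\delta(c,c')=s$. *Thickness* means that every chamber has at least two $s$-adjacent chambers for each generator $s$.

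A map $\phi$ from a subset of $W$ to $\Delta$ is an *isometry* if $\delta(\phi(u),\phi(v))=u^{-1}v$ for all $u,v$. We use four standard facts [AB, Chapters 3 and 5].

- **(W)** Each edge $\{v,vs\}$ of the Cayley graph of $W$ determines a *wall*, the partition of $W$ into the elements closer to $v$ and those closer to $vs$. Exactly $\ell(u^{-1}w)$ walls separate $u$ from $w$.
- **(B1)** If $\delta(z,c)=w$, $\delta(c,c')=s$ and $\ell(ws)>\ell(w)$, then $\delta(z,c')=ws$.
- **(B2)** At most one chamber $s$-adjacent to $c$ is closer than $c$ to a given chamber $z$.
- **(B3)** Every isometry from a subset of $W$ to $\Delta$ extends to $W$ (Tits; see [AB, Theorem 5.73]).

Assume from now on that $\Delta$ is thick and has bounded degree.

**The random apartment.** Fix a chamber $x$. Fix an enumeration $v_0=1,v_1,v_2,\dots$ of $W$ in which each $v_j$ with $j\ge1$ has an earlier neighbour, and choose one such neighbour $v_j^-$.

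Put $\phi(1)=x$. Choose $\phi(v_1),\phi(v_2),\dots$ in turn, each uniformly among the *legal* chambers, meaning those that keep $\phi$ an isometry. There are finitely many legal chambers, and at least one by (B3).

Call step $j$ *free* if the wall of $\{v_j^-,v_j\}$ separates $v_j$ from all earlier terms. At a free step, with $v_j=v_j^-s$, fact (B1) shows that the legal chambers are exactly those $s$-adjacent to $\phi(v_j^-)$. In particular, there are at least two.

**Lemma 3.** *For every chamber $z$, we have $\mathbb P(z\in\phi(W))\le2^{-d(x,z)}$.*

*Proof.* Put $w=\delta(x,z)$. The event in question is $\phi(w)=z$.

For each wall separating $1$ from $w$, let $v_j$ be the first term on the same side as $w$. This wall is then the wall of $\{v_j^-,v_j\}$, and step $j$ is free. We obtain $\ell(w)=d(x,z)$ distinct, non-random free steps.

If $\phi(w)=z$, then at each of these steps $\phi(v_j)$ is closer to $z$ than $\phi(v_j^-)$ is. By (B2), this has probability at most $1/2$, conditionally on all earlier choices. ∎

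**Proposition 4.** *If $W$ is quasi-isometric to $\mathbb R^k$ or $\mathbb H^k_{\mathbb R}$ with $k\ge2$, then $\Delta$ is $\varepsilon$-linked with $\varepsilon(r)=2^{-cr}$ for some $c>0$.*

*Proof.* Annuli in $\mathbb R^k$ and $\mathbb H^k_{\mathbb R}$ are path-connected. Transporting paths by the quasi-isometry gives constants $c,C_0>0$ such that, for all large $r$:

> $(\ast)$ Any two elements of $W$ with lengths in $\{r,r+1\}$ are joined by a $C_0$-path in $\{w: cr\le\ell(w)\le C_0r\}$.

Let $x,y\in\Delta$. We may assume $d(x,y)\ge2r$. Otherwise, replace $y$ by a chamber at distance $2r$ from $x$, which moves it by at most $4r$. Take a minimal gallery $x=x_0,\dots,x_n=y$, of type $s_1,\dots,s_n$.

A *random gallery* of a given type chooses each successive chamber uniformly among those with the prescribed adjacency. For $r\le i\le n-r$, define:

- $\mu_i^+$, the law of the end of a random gallery from $x_i$ of type $s_{i+1},\dots,s_{i+r}$;
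- $\mu_i^-$, the law of the end of a random gallery from $x_i$ of type $s_i,s_{i-1},\dots,s_{i-r+1}$.

Our chain is
$$\mu_r^+,\ \mu_r^-,\ \mu_{r+1}^+,\ \mu_{r+1}^-,\ \dots,\ \mu_{n-r}^+,\ \mu_{n-r}^-.$$
Its first and last measures are supported in $B(x,2r)$ and $B(y,2r)$. We must link $\mu_i^-$ to $\mu_j^+$ for $j\in\{i,i+1\}$. Put
$$u=s_is_{i-1}\cdots s_{i-r+1},\qquad v=s_{i+1}\cdots s_{j+r}.$$
Since $s_{i-r+1}\cdots s_{j+r}$ is reduced, the prefixes of these two words form a geodesic in $W$ from $u$ through $1$ to $v$.

Enumerate $W$ by going along this geodesic from $1$ to $u$, then along its other half to $v$, and then listing the remaining elements by length. Let $\phi$ be the resulting random apartment with $\phi(1)=x_i$. All steps along the geodesic are free, so its two halves map to independent random galleries.

If $j=i+1$, condition on $\phi(s_{i+1})=x_{i+1}$. This event has probability at least $1/Q$, where $Q$ bounds the degree of $\Delta$. In both cases, $\phi(u)$ and $\phi(v)$ are now independent, with laws $\mu_i^-$ and $\mu_j^+$.

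Fix a path from $u$ to $v$ as in $(\ast)$, and take its image under $\phi$. This random path satisfies (L1) and stays in $B(x_i,C_0r)$. It visits only chambers at distance at least $cr$ from $x_i$. By Lemma 3, it visits each with probability at most $Q\,2^{-cr}$. A unit ball has at most $Q+1$ chambers, so (L3) holds. ∎

The buildings in cases 2 and 3 are thick and quasi-isometric to their chamber graphs. Their Weyl groups act properly and cocompactly on $\mathbb R^k$ with $k\ge2$, and on $\mathbb H^2_{\mathbb R}$, respectively. **Lemma 1 and Propositions 2 and 4 therefore prove the Main Theorem.** ∎

## 5. Supplement: the two companion theorems

**Theorem 5** ([BGT, Theorem 1.5]). *A connected nilpotent Lie group $G$ of growth degree $D\ge2$ belongs to $\mathfrak M_{D-1}$, as does its product with any bounded degree graph.*

*Proof.* We use the classical averaging over translates, as in Coulhon–Saloff-Coste. Give $G$ a left-invariant Riemannian metric. Its volume is bi-invariant, and balls of radius $r\ge1$ have volume $\beta(r)\asymp r^D$.

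Let $\mu_g$ be uniform on $B(g,r)$. For $h\in B(e,2r+1)$, choose measurably a $1$-path $c_h(0)=e,\dots,c_h(2r+1)=h$. If $d(g,g')\le1$, take independent points $p,q$ with laws $\mu_g,\mu_{g'}$. Join them by the path $p\,c_h$, where $h=p^{-1}q$. Conditions (L1) and (L2) hold.

The pair $(p,h)$ has density at most $\beta(r)^{-2}$. For fixed $h$ and $j$, the set of $p$ for which $p\,c_h(j)$ lies in a given unit ball has volume $\beta(1)$. So the path meets that ball with probability at most
$$\frac{(2r+2)\,\beta(1)\,\beta(2r+1)}{\beta(r)^2}=O(r^{1-D}).$$
Apply Lemma 1. ∎

Now let each of $Y_1,Y_2$ be a regular metric tree of degree at least $3$ or a rank one symmetric space of non-compact type. Give each a Busemann height function $b$, increasing towards the chosen boundary point. On $Y_1\times Y_2$, with the $\ell^1$ metric, put $h(y_1,y_2)=b(y_1)+b(y_2)$. The *horocyclic product* is $X=\{h=0\}$.

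**Theorem 6** ([BGT, Theorem 1.4]). *$X$ belongs to $\mathfrak M_{\exp}$, as does its product with any bounded degree graph.*

*Proof.* Every point of $Y_i$ lies on a *vertical line*, a geodesic parametrised by height. Two points of a level set of $h$ are joined within that set by a path of length at most four times their distance. To see this, move each coordinate in turn along a geodesic to its target, while the other compensates along a vertical line. In particular, $X$ is quasi-isometric to a bounded degree graph.

From each $y\in Y_i$ there starts a random $2$-Lipschitz ray $\alpha_y$ such that, for a fixed $c>0$ and all $z$ and $t\geq0$,
$$b(\alpha_y(t))=b(y)-t,\qquad \mathbb P\big(\alpha_y(t)\in B(z,3)\big)=O(e^{-ct}).\tag{1}$$
In a tree, choose downward edges uniformly. In a symmetric space, the vertical line through $y$ lies in a totally geodesic plane of fixed curvature $-\kappa^2$. Use its upper half-plane model, with $y=(0,1)$ and the chosen boundary point at infinity. Take $\alpha_y(t)=(\theta(1-e^{-\kappa t}),e^{-\kappa t})$, with $\theta$ uniform in $[0,1]$. If two values $\theta,\theta'$ give points within distance $6$ at time $t$, then $|\theta-\theta'|(e^{\kappa t}-1)=O(1)$. This proves (1).

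Let $o=(o_1,o_2)$ satisfy $|h(o)-r|\le1$. With independent rays, put
$$\gamma_o(t)=\big(\alpha_{o_1}(t),\ \alpha_{o_2}(h(o)-t)\big)\in X,\qquad 0\le t\le h(o).$$
This path crosses a box of the kind used by Eskin–Fisher–Whyte and Hume–Mackay–Tessera. Let $\mu_o^+$ and $\mu_o^-$ be the laws of its start and end. The start depends only on the second ray and the end only on the first, so (L1) holds. The path stays within $O(r)$ of $o$, so (L2) holds.

Because of the heights, $\gamma_o$ can meet a given ball $B(z,1)$ only at times within $1$ of some fixed $t_0\in[0,h(o)]$. If it does, then $\alpha_{o_1}(t_0)\in B(z_1,3)$ and $\alpha_{o_2}(h(o)-t_0)\in B(z_2,3)$. By (1) and independence, this has probability $O(e^{-cr})$. So $\gamma_o$ links $\mu_o^+$ to $\mu_o^-$.

Suppose that $o'=(o_1',o_2)$ satisfies $d(o,o')\le1$ and $|h(o')-r|\le1$. Prepending the point $(o_1',\alpha_{o_2}(h(o')))$ to $\gamma_o$ links $\mu_{o'}^+$ to $\mu_o^-$, again by (1). Moves of the second coordinate are symmetric.

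The level set $\{h=r\}$ is path-connected, and a step of length at most $1$ in it splits into two such moves. Hence all the measures $\mu_o^\pm$ with $h(o)=r$ are connected by chains of links. Every point of $X$ is within $r$ of this level set, so Lemma 1 applies. ∎

## 6. Supplement: the embedding theorem

Let $A,H$ be finitely generated groups. Elements of $A\wr H$ are pairs $(f,p)$, where $f:H\to A$ is finitely supported and $p\in H$. A generator either moves $p$ one step or changes the lamp $f(p)$ by a generator of $A$. Let $\mathcal B_k$ be the family of sets
$$T(E,c)=\{(f,p): p\in E,\ f=c\text{ outside }E\},\qquad |E|\le k.$$

A subset $Y$ is *not coarsely separated* by $\mathcal B_k$ if the following holds whenever $Y$ is connected by $K$-paths and $L\ge0$. There is $D$ such that, for all $T\in\mathcal B_k$, any two points of $Y\setminus T^{+D}$ are joined by a $K$-path in $Y\setminus T^{+L}$.

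**Theorem 7** (cf. [BGT, Theorems 1.7 and 6.1]). *Let $Z$ be a graph that becomes simply connected when its cycles of length at most $l$ are filled. Let $\rho:Z\to A\wr H$ be a coarse embedding. Suppose that, for every $k$, the image $\rho(Z)$ is neither contained in a member of $\mathcal B_k$ nor coarsely separated by $\mathcal B_k$. Then $\rho(Z)$ lies in a bounded neighbourhood of an $H$-coset.*

*Proof.* Write $\rho(z)=(f_z,p_z)$, and let $K\ge1$ be a Lipschitz constant for $\rho$. The positions $p_z$ are unbounded. Otherwise only finitely many lamps would ever change, and $\rho(Z)$ would lie in some $T(E,c)$.

Put $R=K(l+1)$ and $k=|B_H(1,R)|$. There is $D$ such that:

> $(\dagger)$ If $T\in\mathcal B_k$ and $\rho^{-1}(T^{+1})$ meets every path from $z$ to $z'$, then $\rho(z)$ or $\rho(z')$ lies in $T^{+D}$.

Indeed, $K$-paths in $\rho(Z)$ lift to $M$-paths in $Z$ for some $M$. Fill these in by geodesics, and apply non-separation with $L=KM+1$.

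**Claim.** *If $d(p_{z'},b)>R+D$ and $f_z(b)\ne f_{z'}(b)$, then $d(p_z,b)\le R+D$ and $d_A(f_z(b),f_{z'}(b))\le D$.*

We use a parity argument due to Timár [T]. Let $U=\{w\in Z:f_w(b)=f_{z'}(b)\}$. On the edges leaving $U$, take the equivalence relation generated by lying on a common cycle of length at most $l$. Every such cycle crosses each class an even number of times, and hence so does every closed path. A path from $z$ to $z'$ crosses some class an odd number of times. Therefore every path from $z$ to $z'$ crosses that class.

Let $F$ be the set of endpoints in $U$ of the edges of this class. It is connected by $l$-paths. Each $w\in F$ is incident to an edge along which the lamp at $b$ changes, so $d(p_w,b)\le K$. Following $l$-paths in $F$, we see that all the $f_w$ with $w\in F$ agree outside $B_H(b,R)$. They also agree at $b$. Thus, for any $w_0\in F$,
$$\rho(F)\subset T^{+1},\qquad\text{where } T=T\big(B_H(b,R)\setminus\{b\},\,f_{w_0}\big).$$
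Since $\rho(z')\notin T^{+D}$, property $(\dagger)$ gives $\rho(z)\in T^{+D}$. Every $(f,p)\in T$ has $d(p,b)\le R$ and $f(b)=f_{z'}(b)$, so the claim follows.

For each $b\in H$, choose $z'$ with $d(p_{z'},b)>R+D$, and put $c(b)=f_{z'}(b)$. By the claim, each $f_z$ equals $c$ outside $B_H(p_z,R+D)$, and differs from $c$ by at most $D$ at each lamp inside. So $c$ is finitely supported, and
$$d\big(\rho(z),(c,p_z)\big)\le(2R+3D)\,|B_H(1,R+D)|.\qquad∎$$

**On the constant.** [BGT] also state that the radius depends only on $A$, $H$, $Z$ and the parameters of $\rho$. Our bound, like the one in their proof, involves a constant $D$ supplied by non-separation. I claim that uniformity only when $D$ is uniform.

This is so in the setting of their Corollary 1.8, where $A$ has subexponential growth and $Z$ is a Cayley graph in $\mathfrak M_{\exp}$. A ball of radius $n$ contains at most $k|B_A(1,n)|^k$ points of any $T\in\mathcal B_k$. Hence the sets $\rho^{-1}(T^{+1})$, over all such $T$ and all $\rho$ with given parameters, form one family of subexponential growth. That family does not coarsely separate $Z$, which gives $(\dagger)$ with a single $D$.
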